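\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Xh}{\hat{X}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\ldim}{\underline{\dim}_R}
\newcommand{\udim}{\overline{\dim}_R}
\newcommand{\msdim}{\dim_{\mathrm{ms}}}
\DeclareMathOperator{\E}{E}
\let\P\relax
\DeclareMathOperator{\P}{P}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Exact Measurement Thresholds for\\ Compression-Based Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
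A lossy compression code can be turned into a compressed sensing decoder. Rezagah, Jalali, Erkip and Poor showed that such a decoder recovers a stationary ergodic process from Gaussian measurements at any rate above the upper rate-distortion dimension (RDD) of the process. A matching converse for unrestricted decoders, and a decoder that needs no information about the source, have so far been obtained under $\psi^*$-mixing. This paper removes the mixing assumption from both. For every stationary ergodic process with a finite logarithmic moment, the lower RDD is the exact threshold for recovery that tolerates vanishing noise. Above it, one universal decoder succeeds; below it, every decoder fails with probability tending to one. The error at a fixed noise level is bounded on both sides in terms of the rate-distortion function. For noiseless measurements, the exact threshold is found for every stationary process with a finite logarithmic moment. It equals the RDD for $\beta$-mixing processes whose local dimensions exist, but it can be zero for a memoryless process whose RDD is one. No universal decoder attains it.
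\end{abstract}

\section{Introduction}

Suppose that $n$ samples $X^n$ of a stationary process $\Xv$ are observed through $Y^m=AX^n+Z^m$, where $A$ is an $m\times n$ Gaussian matrix and $Z^m$ is noise. A decoder forms an estimate $\Xh^n$ from $Y^m$ and $A$. Recovery is \emph{almost lossless} if $n^{-1/2}\|X^n-\Xh^n\|_2\to0$ in probability. We call it \emph{robust} if this holds whenever the noise power tends to zero. The basic problem is to find the smallest measurement rate $\rho=\lim m/n$ at which such recovery is possible.

Wu and Verd\'u \cite{WV10,WV12} connected problems of this kind, for memoryless sources, with R\'enyi's information dimension (ID). For sources with memory, Rezagah, Jalali, Erkip and Poor \cite{RJEP} analyzed the compressible signal pursuit (CSP) algorithm of Jalali and Maleki \cite{JM}, which searches the codebook of a compression code for the best fit to the measurements. They proved that any rate above the upper rate-distortion dimension (RDD) $\udim(\Xv)$ suffices. They left open the fundamental limit for general stationary sources, and with it the question of whether CSP is always optimal. Their universal variant of CSP still takes a value of the source's rate-distortion function as an input. The decoder of Jalali and Poor \cite{JP} needs no source model, and is proved to work for $\psi^*$-mixing sources at rates above the upper ID $\bar d_o(\Xv)$ of the process. Geiger and Koch \cite{GK} identified the RDD with the growth rate of the quantized entropy rate, and showed that it can be smaller than $\bar d_o(\Xv)$.

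The closest work to this paper is that of Gutman and \'Spiewak \cite{GS}. They proved that no decoder succeeds below $\bar d_o(\Xv)$ if the source is $\psi^*$-mixing, has finite variance, and has marginals whose local dimensions exist. They also gave a lower bound for $\psi^*$-mixing sources without the last condition, and a lower bound for arbitrary sources in terms of a correlation dimension rate. They state as an open question whether universal recovery extends to all ergodic processes. The mixing condition is restrictive: it excludes the piecewise-constant Markov source that serves as the main example in \cite{RJEP}. For noisy measurements of a vector with an arbitrary known distribution, Jalal et al.\ \cite{JKDP} gave upper and lower bounds on $m$ that differ by a factor logarithmic in the signal-to-noise ratio.

This paper determines both the robust and the noiseless threshold. The only assumption on the marginal distribution is $\E\log(1+|X_1|)<\infty$. The contributions are as follows.
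\begin{enumerate}
\item For every ergodic source, the threshold for robust recovery is the \emph{lower} RDD $\ldim(\Xv)$ (Theorem~\ref{thm:main}, the main result). It is attained by one decoder that knows nothing about the source or the noise level, and a strong converse holds. This answers the question of \cite{GS}.
\item The error of that decoder, and the least error of any decoder, are bounded through the same function of the rate-distortion curve (Theorem~\ref{thm:error}). If the RDD exists and equals $d<\rho$, the error at noise level $\sigma$ is at most $\sigma^{1-o(1)}$. The bound of \cite{RJEP} gives the exponent $1-d/\rho$.
\item For every stationary source, ergodic or not, the noiseless threshold is a quantity that we call the multiscale dimension (Theorem~\ref{thm:noiseless}). We evaluate it for all $\beta$-mixing sources (Theorem~\ref{thm:beta}), a class that contains the $\psi^*$-mixing sources and the piecewise-constant source.
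\item The two thresholds can be $1$ and $0$ for the same memoryless source, and no universal decoder attains the noiseless one (Theorem~\ref{thm:gap}).
\end{enumerate}
Thus, when the RDD exists, the rate guaranteed for CSP in \cite{RJEP} is always optimal among robust decoders, but not always among all decoders.

Section~\ref{sec:wcsp} introduces the decoder and two finite-blocklength bounds. Section~\ref{sec:dim} treats the relevant dimensions. Sections~\ref{sec:noiseless} and~\ref{sec:universal} give the noiseless and robust thresholds. The proofs are collected in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} lists some remaining problems.

\subsection{Notation}

For $v\in\Rb^k$, let $|v|=\|v\|_2/\sqrt{k}$ and $B(v,r)=\{u:|u-v|\le r\}$. For $b\in\Zb$, let $[x]_b=2^{-b}\lfloor 2^bx\rfloor$, applied coordinatewise, so that $|x-[x]_b|\le2^{-b}$. A \emph{$b$-cell} is a level set of the map $x\mapsto[x]_b$. Logarithms are in base $2$.

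A \emph{source} is a stationary real process $\Xv=\{X_i\}_{i\in\Zb}$ with $\E\log(1+|X_1|)<\infty$. The entries of $A$ are i.i.d.\ $\Nc(0,1/n)$ and independent of the source and the noise. Hence $Av\sim\Nc(0,|v|^2I_m)$ for fixed $v$. In asymptotic statements, $n\to\infty$ and $m/n\to\rho\in(0,1)$. A \emph{decoder} is any Borel function $\Xh^n$ of $(Y^m,A)$; it may depend on the laws of the source and the noise. \emph{Gaussian noise of level $\sigma$} means that $Z^m\sim\Nc(0,\sigma^2I_m)$ is independent of the source.

\section{Weighted compressible signal pursuit}\label{sec:wcsp}

CSP uses a code of one fixed resolution. To let the decoder choose the resolution, we use variable-length codes. A \emph{code} is a countable set $\Cc_n\subset\Rb^n$ with a length function $\ell:\Cc_n\to[0,\infty)$ such that $\sum_c2^{-\ell(c)}\le1$. Given $\tau>0$, weighted CSP (WCSP) outputs
\begin{equation}\label{eq:wcsp}
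\Xt^n=\argmin_{c\in\Cc_n}\Big\{\ell(c)+m\log\big(|Y^m-Ac|+\tau\big)\Big\},
\end{equation}
with ties broken by a fixed enumeration. The minimum exists because only finitely many codewords have length below a given bound. If all lengths are equal, \eqref{eq:wcsp} is CSP. Decoders that add a code length to a squared residual appear in \cite{ZBD,JP}. The logarithm of the residual comes from the minimum description length criterion for regression with unknown variance \cite{Ris}, and removes the need for a tuned multiplier.

\begin{theorem}\label{thm:ach}
Fix $x\in\Rb^n$, $z\in\Rb^m$, $c_0\in\Cc_n$ and $s\ge\max\{|x-c_0|,|z|/2,\tau\}$, and let $Y^m=Ax+z$. For every $\Delta>0$,
\begin{equation}\label{eq:ach}
\P(|\Xt^n-x|>\Delta)\le \ex^{-m/2}+2^{\ell(c_0)}\sum_{c:\,|x-c|>\Delta}2^{-\ell(c)}\Big(\frac{9s}{|x-c|}\Big)^m .
\end{equation}
\end{theorem}

The next theorem is a bound of similar form in the opposite direction. It uses the energy method for random projections \cite{Mat}, which was brought to this problem in \cite{GS}. The version below includes noise and allows the source to be localized at any scale.

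\begin{theorem}\label{thm:conv}
Let $X^n$ have law $\mu$, and let the noise be Gaussian of level $\sigma\ge0$. Let $G$ be a Borel set covered by $N$ $b$-cells, and put $s=(4^{-b}+\sigma^2)^{1/2}$. For every decoder and every $\Delta>0$,
\begin{equation}\label{eq:conv}
\P(X^n\in G,\ |X^n-\Xh^n|<\Delta)\le\ex^{-m/2}+\sqrt{\Gamma},
\end{equation}
where
\[
\Gamma=N(4s)^m\int_G\int_{G\cap B(x,2\Delta)}\big(2\sigma^2+|x-x'|^2\big)^{-m/2}\,\mu(dx')\,\mu(dx).
\]
\end{theorem}

These theorems, like the results stated below, are proved in Section~\ref{sec:proofs}.

\section{Measures of complexity}\label{sec:dim}

The rate-distortion function of a source is
\[
R(D)=\lim_{n\to\infty}\frac1n\inf\big\{I(X^n;\Xh^n):\E|X^n-\Xh^n|^2\le D\big\},
\]
where the infimum is over all conditional laws of $\Xh^n$ given $X^n$.

\begin{definition}[RDD \cite{RJEP} and ID \cite{JP}]
The lower and upper RDDs, $\ldim(\Xv)$ and $\udim(\Xv)$, are the lower and upper limits of $2R(D)/\log(1/D)$ as $D\to0$. If they agree, their value is $\dim_R(\Xv)$. The upper ID is $\bar d_o(\Xv)=\lim_n\limsup_{b\to\infty}H([X^n]_b)/(nb)$.
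\end{definition}

For $b\in\Zb$, define
\[
\imath_b(x^n)=-\log\P([X^n]_b=[x^n]_b),\qquad h(b)=\lim_{n\to\infty}\frac{H([X^n]_b)}n=\inf_n\frac{H([X^n]_b)}n .
\]
The moment condition makes $H([X_1]_b)$ finite, and $0\le h(b+1)-h(b)\le1$. For an ergodic source, the Shannon--McMillan--Breiman theorem for countable alphabets \cite{Chung} gives
\begin{equation}\label{eq:smb}
\imath_b(X^n)/n\to h(b)\quad\text{almost surely, for each fixed }b .
\end{equation}
The following lemma is a quantitative form of \cite[Theorem 9]{GK}.

\begin{lemma}\label{lem:rd}
For all $b\in\Zb$, $R(4^{-b})\le h(b)\le R(4^{-b})+4$. Hence $\ldim(\Xv)$ and $\udim(\Xv)$ are the lower and upper limits of $h(b)/b$ as $b\to\infty$.
\end{lemma}

The RDD thus fixes the resolution before the blocklength grows. With noiseless measurements, the resolution may depend on the blocklength and on the realization. This leads to the next definition.

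\begin{definition}[Multiscale dimension]
For integers $n,a\ge1$, let
\[
J_{n,a}=\inf_{b\ge a}\frac{\imath_b(X^n)}{nb}.
\]
The multiscale dimension of $\Xv$ is
\[
\msdim(\Xv)=\inf\Big\{t:\ \lim_{n\to\infty}\P(J_{n,a}>t)=0\text{ for every }a\ge1\Big\}.
\]
\end{definition}

This is an information-spectrum quantity in the sense of \cite{Han}. Its use of many scales at once is analogous to that in the mean Hausdorff dimension of \cite{LT}. By \eqref{eq:smb} and Lemma~\ref{lem:rd}, every ergodic source satisfies
\begin{equation}\label{eq:order}
\msdim(\Xv)\le\ldim(\Xv)\le\udim(\Xv)\le\bar d_o(\Xv).
\end{equation}

To evaluate $\msdim$, let $\lambda_n=\liminf_{b\to\infty}\imath_b(X^n)/b$. This is the lower local dimension of the law of $X^n$ at the point $X^n$. (Cells and balls give the same value almost surely, by Lemma~\ref{lem:cells} below and the Borel--Cantelli lemma.) We say that \emph{local dimensions exist} if this lower limit is almost surely a limit, for every $n$. Let $\beta(g)$ be the total variation distance between the law of $(X_{-\infty}^0,X_{g+1}^\infty)$ and the product of its two marginals. The source is \emph{$\beta$-mixing} if $\beta(g)\to0$. Every $\psi^*$-mixing process is $\beta$-mixing, and a $\beta$-mixing process is ergodic under every power of the shift \cite{Bra}.

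\begin{theorem}\label{thm:beta}
If the source $\Xv$ is $\beta$-mixing, then $\E\lambda_n/n$ converges and
\[
\msdim(\Xv)=\lim_{n\to\infty}\frac{\E\lambda_n}{n}.
\]
For every $t<\msdim(\Xv)$ there is an $a$ with $\P(J_{n,a}>t)\to1$. If, in addition, local dimensions exist, then all four quantities in \eqref{eq:order} are equal.
\end{theorem}

As an example, take the piecewise-constant source of \cite{RJEP}. Here $X_i=X_{i-1}$ with probability $1-p\in(0,1)$, and otherwise $X_i$ is drawn afresh from a density with bounded support. A fresh draw erases the past, so $\beta(g)\le(1-p)^{g+1}$. By the Lebesgue differentiation theorem, $\imath_b(X^n)/b$ converges almost surely to the number of constant runs in $X^n$. All four dimensions therefore equal $p$. This source is not $\psi^*$-mixing. That condition requires $\P(X_0\in F,X_g\in F)/\P(X_0\in F)^2$ to be bounded over sets $F$ for large $g$, whereas here the ratio is at least $(1-p)^g/\P(X_0\in F)$.

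\section{Almost lossless recovery without noise}\label{sec:noiseless}

Applying the two bounds of Section~\ref{sec:wcsp} with $Z^m=0$ shows that the multiscale dimension is the exact noiseless threshold.

\begin{theorem}\label{thm:noiseless}
Let $\Xv$ be any source, and let $Z^m=0$.
\begin{enumerate}
\item[(a)] If $\rho>\msdim(\Xv)$, there are codes and parameters $\tau_n$ for which WCSP is almost lossless.
\item[(b)] For all $t>\rho$, $a\ge1$ and $\epsilon>0$, there is a $\Delta>0$ such that, for all large $n$ and all decoders,
\[
\P(|X^n-\Xh^n|<\Delta)\le\P(J_{n,a}\le t)+\epsilon .
\]
If $\Xv$ is ergodic or bounded, $\Delta$ can be chosen independently of $\epsilon$.
\item[(c)] If $\rho<\msdim(\Xv)$, no sequence of decoders is almost lossless.
\end{enumerate}
\end{theorem}

Part (a) is an asymptotic counterpart of the fact that, in fixed dimension, a generic linear map is injective on a set of full measure once $m$ exceeds the Hausdorff dimension of the measure \cite{BGS}. Theorems~\ref{thm:beta} and~\ref{thm:noiseless} together give the following.

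\begin{corollary}\label{cor:beta}
Let $\Xv$ be a $\beta$-mixing source, let $d=\lim_n\E\lambda_n/n$, and let $Z^m=0$. If $\rho>d$, almost lossless recovery is possible. If $\rho<d$, there is a $\Delta>0$ such that $\P(|X^n-\Xh^n|<\Delta)\to0$ for every sequence of decoders. If local dimensions exist, then $d=\dim_R(\Xv)=\bar d_o(\Xv)$.
\end{corollary}

\begin{remark}
The number $d$ is the lower mean average local dimension of \cite{GS}, where it is shown to be a lower bound for $\psi^*$-mixing sources of finite variance. Corollary~\ref{cor:beta} weakens both hypotheses, gives a strong converse, and shows that the bound is attained even when local dimensions do not exist.
\end{remark}

\section{Universal and robust recovery}\label{sec:universal}

The codes in Theorem~\ref{thm:noiseless} depend on the source, and may use resolutions that a small amount of noise would destroy. We now use one code for all sources. It is obtained by the usual mixture construction of universal coding.

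\begin{lemma}\label{lem:code}
There are codes $(\Cc_n,\ell_n)$, with $\Cc_n$ the set of dyadic rational vectors, such that for every ergodic source and every $b\in\Zb$,
\[
\limsup_{n\to\infty}\ell_n([X^n]_b)/n\le h(b)\quad\text{almost surely.}
\]
\end{lemma}

\emph{Universal WCSP} is the decoder \eqref{eq:wcsp} with these codes and $\tau=1/n$. To describe its error, define for $\sigma>0$ and $D>0$
\[
\Psi_\sigma(D)=R(D)+\frac\rho2\log(D+\sigma^2),\qquad \Psi_\sigma^*=\inf_{D>0}\Psi_\sigma(D).
\]
Let $D_-(\sigma)$ and $D_+(\sigma)$ be the infimum and the supremum of the set of near-minimizers
\[
\{D>0:\Psi_\sigma(D)\le\Psi_\sigma^*+20\}.
\]

\begin{theorem}\label{thm:error}
Let $\Xv$ be an ergodic source, and let $\sigma>0$.
\begin{enumerate}
\item[(a)] If $\P(|Z^m|>2\sigma)\to0$, universal WCSP satisfies $\P(|X^n-\Xt^n|^2>D_+(\sigma))\to0$.
\item[(b)] Under Gaussian noise of level $\sigma$, $\P(|X^n-\Xh^n|^2<D_-(\sigma))\to0$ uniformly over all decoders.
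\end{enumerate}
\end{theorem}

The function $\Psi_\sigma$ plays a role like that of the replica-symmetric potential, which gives the exact minimum mean squared error for suitable memoryless sources of known distribution \cite{RP}. Theorem~\ref{thm:error} is coarser, but it covers all ergodic sources and its decoder is universal. Letting $\sigma\to0$ yields the main result.

\begin{theorem}\label{thm:main}
Let $\Xv$ be an ergodic source.
\begin{enumerate}
\item[(a)] If $\rho>\ldim(\Xv)$, universal WCSP is almost lossless whenever $|Z^m|\to0$ in probability. This includes the case $Z^m=0$.
\item[(b)] If $\rho<\ldim(\Xv)$, there is a $\Delta>0$ such that, under Gaussian noise of any fixed level $\sigma\in(0,1]$,
\[
\P(|X^n-\Xh^n|<\Delta)\to0\quad\text{uniformly over all decoders.}
\]
The same holds for some sequence of levels $\sigma_n\to0$.
\item[(c)] If $\rho>\udim(\Xv)$, then as $\sigma\to0$,
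\[
D_+(\sigma)\le\sigma^{2\theta-o(1)},\qquad\text{where}\quad\theta=\frac{\rho-\udim(\Xv)}{\rho-\ldim(\Xv)} .
\]
If $R(D)=\frac d2\log\frac1D+O(1)$ as $D\to0$, with $0<d<\rho$, then $D_-(\sigma)$ and $D_+(\sigma)$ are both $\Theta(\sigma^2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $\dim_R(\Xv)=d\in(0,\rho)$. In the present normalization, and up to arbitrarily small changes in the exponents, the error bound of \cite[Theorem 2]{RJEP} has order $D^{(1-d/\rho)/2}+\sigma D^{-d/(2\rho)}$. Tuning $D$ to the noise gives $\sigma^{1-d/\rho}$, whose exponent vanishes at the threshold. Part (c) gives $\sigma^{1-o(1)}$ at every rate above the threshold, without tuning. In part (b), $\Delta$ does not depend on $\sigma$. Comparing $R(D)$ with the capacity of the measurement channel gives only a lower bound on the error that vanishes with $\sigma$.
\end{remark}

The last theorem shows that noise cannot be omitted from Theorem~\ref{thm:main}(b), and that knowledge of the source cannot be omitted from Theorem~\ref{thm:noiseless}(a). It uses the known phenomenon that the local dimensions of a measure can fall below its ID \cite{FLR}.

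\begin{theorem}\label{thm:gap}
There is a family $\{\Xv_\omega\}$ of i.i.d.\ sources with values in $[0,1]$ such that:
\begin{enumerate}
\item[(a)] For every $\omega$, $\dim_R(\Xv_\omega)=\bar d_o(\Xv_\omega)=1$ and $\msdim(\Xv_\omega)=0$.
\item[(b)] For $\rho<1$ and $Z^m=0$, no single sequence of decoders is almost lossless for every $\Xv_\omega$.
\end{enumerate}
\end{theorem}

It was conjectured in \cite{RJEP} that $\bar d_o$ remains a lower bound for decoders that are not Lipschitz. For unrestricted decoders, the bandlimited Gaussian processes of \cite{GK} already rule this out. Part (a) rules it out even for memoryless sources, and even with the RDD in place of $\bar d_o$.

\section{Proofs}\label{sec:proofs}

Two Gaussian estimates are used below. If $W\sim\Nc(0,r^2I_m)$ and $r\le s$, the Chernoff bound for the $\chi^2$ distribution gives
\begin{equation}\label{eq:tail}
\P(|W|>2s)\le\ex^{-m(3-\ln4)/2}\le\ex^{-m/2}.
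\end{equation}
The $\Nc(0,t^2I_m)$ density is at least $(2\pi\ex t^2)^{-m/2}$ on $B(0,t)\subset\Rb^m$, so
\begin{equation}\label{eq:vol}
\operatorname{vol}B(0,t)\le(2\pi\ex t^2)^{m/2}.
\end{equation}
We also need a counting lemma. Its second statement is a form of the pointwise converse of lossy source coding; see \cite{Kon}.

\begin{lemma}\label{lem:cells}
A ball $B(x,2^{-b})\subset\Rb^n$ meets at most $12^n$ $b$-cells. For every measure $Q$ on $\Rb^n$ of mass at most one,
\[
\E\big[Q(B(X^n,2^{-b}))\,2^{\imath_b(X^n)}\big]\le12^n .
\]
\end{lemma}

\begin{proof}
Index the cell of $x$ by $\lfloor2^bx\rfloor\in\Zb^n$. Call two cells neighbors if their indices differ by at most $2n$ in $\ell_1$ norm. If $|x-x'|\le2^{-b}$, then $\|x-x'\|_1\le n2^{-b}$, so the cells of $x$ and $x'$ are neighbors. Each cell has at most $\sum_{k\in\Zb^n}2^{2n-\|k\|_1}=12^n$ neighbors. The expectation is at most the sum, over all cells, of the $Q$-mass of their neighbors. Each cell is counted at most $12^n$ times in this sum.
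\end{proof}

By \emph{shell $j$} around $x$ we mean the set $\{x':2^{-j-1}<|x-x'|\le2^{-j}\}$.

\subsection{Proof of Theorem~\ref{thm:ach}}

By \eqref{eq:tail}, $|A(x-c_0)|\le2s$ outside an event of probability at most $\ex^{-m/2}$. When this inequality holds, $|Y^m-Ac_0|+\tau\le5s$. If also $\Xt^n=c$, comparing $c$ with $c_0$ in \eqref{eq:wcsp} gives
\[
|A(x-c)+z|\le t_c:=5s\,2^{(\ell(c_0)-\ell(c))/m}.
\]
The density of $A(x-c)+z$ is at most $(2\pi|x-c|^2)^{-m/2}$. By \eqref{eq:vol}, the displayed event has probability at most $(\sqrt{\ex}\,t_c/|x-c|)^m$. Since $5\sqrt\ex<9$, a union bound over the codewords with $|x-c|>\Delta$ gives \eqref{eq:ach}.

\subsection{Proof of Theorem~\ref{thm:conv}}

Write $\Xh^n=\gamma(Y^m,A)$, and first let $\sigma>0$. Let $T_A$ be the union of the balls $B(A[x]_b,2s)$ over $x\in G$. There are at most $N$ distinct balls, so $\operatorname{vol}T_A\le V:=N(8\pi\ex s^2)^{m/2}$. Given $X^n=x$, the vector $Y^m-A[x]_b$ has i.i.d.\ centered Gaussian entries of variance at most $s^2$. Hence $\P(X^n\in G,\,Y^m\notin T_A)\le\ex^{-m/2}$.

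Let $\phi_v$ be the $\Nc(0,vI_m)$ density, and set
\[
f_A(y)=\int_G\mathbf 1\{|x-\gamma(y,A)|<\Delta\}\,\phi_{\sigma^2}(y-Ax)\,\mu(dx).
\]
By the Cauchy--Schwarz inequality,
\[
\P(X^n\in G,\ |X^n-\Xh^n|<\Delta,\ Y^m\in T_A)=\E\int_{T_A}f_A\le\Big(V\,\E\int f_A^2\Big)^{1/2}.
\]
Two points within $\Delta$ of $\gamma(y,A)$ are within $2\Delta$ of each other. Expanding the square and integrating over $y$ therefore gives
\[
\int f_A^2\le\int_G\int_{G\cap B(x,2\Delta)}\phi_{2\sigma^2}(A(x-x'))\,\mu(dx')\,\mu(dx).
\]
By Gaussian convolution, $\E\phi_{2\sigma^2}(A(x-x'))=(2\pi(2\sigma^2+|x-x'|^2))^{-m/2}$. Since $2\sqrt\ex<4$, this proves \eqref{eq:conv} for $\sigma>0$.

For $\sigma=0$, suppose first that $\gamma$ is continuous. Apply the bound with noise $\sigma'W$, where $W\sim\Nc(0,I_m)$, drop the term $2\sigma'^2$ from the integrand, and let $\sigma'\to0$. The error condition is a strict inequality, so Fatou's lemma gives \eqref{eq:conv}. By the theorems of Lusin and Tietze, a Borel $\gamma$ agrees with a continuous map outside a set of arbitrarily small probability under the law of $(AX^n,A)$. The bound therefore holds for all decoders.

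\subsection{Proof of Lemma~\ref{lem:rd}}

The choice $\Xh^n=[X^n]_b$ gives the first inequality. For the second, suppose that $\E|X^n-\Xh^n|^2\le4^{-b}$, and let $K=\lfloor2^bX^n\rfloor-\lfloor2^b\Xh^n\rfloor$. Then $\E\|K\|_1\le2n$. Comparison with the distribution $3^{-n}2^{-\|k\|_1}$ on $\Zb^n$ gives $H(K)\le n(2+\log3)\le4n$. Thus
\[
H([X^n]_b)\le I(X^n;\Xh^n)+H([X^n]_b\mid\Xh^n)\le I(X^n;\Xh^n)+4n .
\]
Take the infimum, divide by $n$, and let $n\to\infty$. The statement about the RDDs follows because $R$ is nonincreasing.

\subsection{Proof of Theorem~\ref{thm:beta}}

For $b\ge1$, each $0$-cell in $\Rb^k$ contains $2^{kb}$ $b$-cells. Hence
\begin{equation}\label{eq:ui}
\P\big(\imath_b(X^k)>\imath_0(X^k)+kb+u\big)\le2^{-u},\qquad u\ge0 .
\end{equation}
It follows that $0\le\lambda_k\le k$ almost surely. Since $\E\imath_0(X^k)<\infty$, it also follows that $\{\imath_b(X^k)/b\}_{b\ge1}$ is uniformly integrable.

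Let $d=\limsup_k\E\lambda_k/k$, and fix $t<d$. Choose $g$ with $\beta(g)<d-t$, and then choose $k$ such that
\begin{equation}\label{eq:kg}
\E\lambda_k-k\beta(g)>tL,\qquad\text{where } L=k+g .
\end{equation}

\subsubsection{Conditioning on the past}
Let $V=X_{g+1}^{L}$. Let $2^{-f_b}$ be the mass that a regular conditional law of $V$ given $X_{-\infty}^0$ assigns to the $b$-cell containing $V$. Thus $f_b\ge0$ is a function of $(X_{-\infty}^0,V)$. Under the \emph{product} of the laws of $X_{-\infty}^0$ and $V$, the function $2^{\imath_b(V)-f_b}$ has mean at most one. By Markov's inequality and the Borel--Cantelli lemma, it is at most $b^2$ for all large $b$, almost surely under that product. So the event
\[
\liminf_{b\to\infty} f_b/b\ge\liminf_{b\to\infty}\imath_b(V)/b
\]
has probability one under the product law, and at least $1-\beta(g)$ under the true law. Therefore $\E\liminf_bf_b/b\ge\E\lambda_k-k\beta(g)$. By \eqref{eq:kg} and monotone convergence, there is an $a\ge1$ for which $F=\inf_{b\ge a}f_b/b$ satisfies $\E F>tL$. Also $\E F\le H([V]_a)/a<\infty$.

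\subsubsection{A bound at all scales}
This step uses a likelihood ratio as in the sandwich argument of Algoet and Cover \cite{AC}. For $1\le i\le\lfloor n/L\rfloor$, let $V_i$, $f_{b,i}$ and $F_i$ be $V$, $f_b$ and $F$ shifted in time by $(i-1)L$. Let $p_{b,i}$ be the conditional probability of the observed value of $[V_i]_b$ given $[V_1]_b,\dots,[V_{i-1}]_b$. Summing over the values of $[V_i]_b$ shows that
\[
\E\big[p_{b,i}2^{f_{b,i}}\,\big|\,X_{-\infty}^{(i-1)L}\big]\le1 .
\]
The factors $p_{b,j}2^{f_{b,j}}$ with $j<i$ are functions of $X_{-\infty}^{(i-1)L}$, and $\prod_ip_{b,i}\ge2^{-\imath_b(X^n)}$. Successive conditioning gives $\E2^{\sum_if_{b,i}-\imath_b(X^n)}\le1$. By Markov's inequality, outside an event of probability at most $\sum_{b\ge1}2^{-b\sqrt n}=o(1)$,
\begin{equation}\label{eq:all}
\imath_b(X^n)\ge\sum_if_{b,i}-b\sqrt n\quad\text{for all }b\ge1 .
\end{equation}
In that case $J_{n,a}\ge n^{-1}\sum_iF_i-n^{-1/2}$. By the ergodic theorem, the right side tends to $\E F/L>t$. Hence $\P(J_{n,a}>t)\to1$, and so $\msdim(\Xv)\ge d$.

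\subsubsection{The reverse inequality}
For every $a$ we have $J_{n,a}\le\lambda_n/n$. The previous step thus gives $\P(\lambda_n/n>t)\to1$ for all $t<d$, so the negative part of $\lambda_n/n-d$ tends to zero in mean. Since $\limsup_n\E(\lambda_n/n-d)=0$, the positive part does too. Therefore $\lambda_n/n\to d$ in $L^1$. This shows that $\E\lambda_n/n\to d$ and that $\msdim(\Xv)\le d$.

If local dimensions exist, uniform integrability gives $\E\lambda_n=\lim_bH([X^n]_b)/b$. Then $d=\bar d_o(\Xv)$, and equality holds throughout \eqref{eq:order}.

\subsection{Proof of Theorem~\ref{thm:noiseless}}

\subsubsection{Achievability}
Fix $t$ with $\msdim(\Xv)<t<\rho$. For each $a$, $\P(J_{n,a}<t)\to1$. Hence $\P(J_{n,a_n}<t)\to1$ for some sequence $a_n\to\infty$. We can then choose finite $b_n$ so that, with probability tending to one,
\begin{equation}\label{eq:good}
\imath_b(X^n)<tnb\quad\text{for some }b\in[a_n,b_n].
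\end{equation}
Take $\tau_n=2^{-b_n}$. Define the code by $2^{-\ell(c)}=\sum_{b\ge1}2^{-b}\P([X^n]_b=c)$, on the set where this sum is positive.

If $x$ and $b$ satisfy \eqref{eq:good}, then $\ell([x]_b)\le b+tnb$. Apply Theorem~\ref{thm:ach} with $c_0=[x]_b$ and $s=2^{-b}$. For large $n$, it gives
\[
\P(|\Xt^n-x|>\Delta)\le\ex^{-m/2}+2^{-a_n(m-tn-1)}(9/\Delta)^m .
\]
This bound does not depend on $x$, and it tends to zero for every $\Delta>0$. Part (a) follows.

\subsubsection{Converse}
Choose $C$ so that $\P(\imath_0(X^n)>Cn)\le\epsilon/2$ for all large $n$. This is possible by Markov's inequality, since $\E\imath_0(X^n)\le nH([X_1]_0)$. If the source is ergodic, $C=h(0)+1$ works for all $\epsilon$. If it is bounded, $[X_1]_0$ takes some finite number $M$ of values, and $C=\log M+1$ works for all $\epsilon$. Let
\[
G=\{x:\imath_0(x)\le Cn,\ \ \imath_j(x)>tnj\text{ for all }j\ge a\}.
\]
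Then $\P(X^n\notin G)\le\P(J_{n,a}\le t)+\epsilon/2$, and $G$ is covered by at most $2^{Cn}$ $0$-cells. By Lemma~\ref{lem:cells}, $\mu(G\cap B(x,2^{-j}))\le12^n2^{-tnj}$ for $j\ge a$. In particular, $\mu$ has no atoms in $G$.

Fix an integer $k\ge a$ with $k(t-\rho)>C+7$, and put $\Delta=2^{-k-1}$. Apply Theorem~\ref{thm:conv} with $b=0$ and $\sigma=0$, and split the inner integral into shells. For large $n$,
\[
\Gamma\le2^{Cn}4^m\sum_{j\ge k}12^n2^{-tnj}2^{(j+1)m}\le2^{1+(C+7)n-k(tn-m)}\to0 .
\]
This proves (b). For (c), take $\rho<t<\msdim(\Xv)$. There is an $a$ with $\delta:=\limsup_n\P(J_{n,a}>t)>0$. Part (b) with $\epsilon=\delta/2$ gives $\limsup_n\P(|X^n-\Xh^n|\ge\Delta)\ge\delta/2$.

\subsection{Proof of Lemma~\ref{lem:code}}

Let $\nu$ be the distribution on $\Zb$ proportional to $(1+|u|)^{-2}$. Consider the tuples $(b,k,r,q')$, where $b\in\Zb$, $0\le r<k$, and $q'$ is a finitely supported distribution on $\Zb^k$ with rational values. There are countably many; number them $j=1,2,\dots$.

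For the $j$th tuple, put $q=(q'+\nu^{\otimes k})/2$. Generate an integer sequence whose blocks at positions $i+1,\dots,i+k$, for $i\equiv r\pmod k$, are independent with law $q$. Let $Q_{n,j}$ be the law of its entries $1,\dots,n$, multiplied by $2^{-b}$. Define $\ell_n=-\log\sum_j2^{-j}Q_{n,j}$.

Fix an ergodic source and a triple $(b,k,q')$, and let $U_i=\lfloor2^bX_i\rfloor$. For each $r$,
\[
\ell_n([X^n]_b)\le O(1)-\sum_{\substack{-k<i<n\\ i\equiv r\ (\mathrm{mod}\ k)}}\log q(U_{i+1}^{i+k}).
\]
Averaging over $r$ and applying the ergodic theorem gives, almost surely,
\[
\limsup_{n\to\infty}\ell_n([X^n]_b)/n\le\E[-\log q(U^k)]/k .
\]
By the moment condition, there is a finite set $S\subset\Zb^k$ with $\E[(1-\log\nu^{\otimes k}(U^k))\mathbf 1\{U^k\notin S\}]\le1$. Choose $q'$ with $q'(u)\ge\P(U^k=u)/2$ on $S$. Then $\E[-\log q(U^k)]\le H(U^k)+3$. Letting $k\to\infty$ proves the lemma.

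\subsection{Proof of Theorem~\ref{thm:error}}

We omit $\sigma$ from the notation. For $j\in\Zb$, put
\[
s_j=(4^{-j}+\sigma^2)^{1/2},\qquad\Phi(j)=h(j)+\rho\log s_j .
\]
Then $\Phi(j)\ge\Psi(4^{-j})$ by Lemma~\ref{lem:rd}, and $|\Phi(j+1)-\Phi(j)|\le1$. Choose $D$ with $\Psi(D)\le\Psi^*+1$, and $b\in\Zb$ with $4^{-b}\le D\le4^{1-b}$. By Lemma~\ref{lem:rd}, $h(b)\le h(b-1)+1\le R(D)+5$. Hence
\begin{equation}\label{eq:b}
\Phi(b)\le\Psi^*+6 .
\end{equation}
If $D<\sigma^2$, then $\Psi(\sigma^2)\le\Psi(D)+1/2$. Thus $D_+\ge\sigma^2$ in all cases. Also $D_+<\infty$, since $\Psi$ tends to infinity at infinity.

\subsubsection{Achievability}
Let $j_1$ be the largest integer with $4^{-j_1}>D_+$. For $j\le j_1$ we have $\Phi(j)>\Psi^*+20$ and $2^{-j}>\sigma$. The latter implies that $|x-c|\ge s_j/3$ for every $c$ in shell $j$ around $x$. Choose $j_0\le j_1$ with $\rho j_0\le-\Psi^*-20$.

Let $Q$ give mass $2^{-\ell_n(c)}$ to each codeword $c$. With probability tending to one, $|Z^m|\le2\sigma$ and
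\[
\ell_n([X^n]_b)\le n(h(b)+1),\qquad Q(B(X^n,2^{-j}))\le2^{-n(h(j)-4)}\quad(j_0\le j\le j_1).
\]
The first bound is from Lemma~\ref{lem:code}. The second follows from Lemma~\ref{lem:cells}, Markov's inequality and \eqref{eq:smb}, because $\log12<4$.

Condition on a pair $(X^n,Z^m)=(x,z)$ with these properties. For $n\ge1/\sigma$, Theorem~\ref{thm:ach} applies with $c_0=[x]_b$, $s=s_b$ and $\Delta=\sqrt{D_+}$. A codeword farther than $\Delta$ from $x$ is either farther than $2^{-j_0}$ or in one of the shells $j_0,\dots,j_1$. The last term of \eqref{eq:ach} is therefore at most
\[
2^{n(h(b)+1)}(9s_b)^m\Big(2^{j_0m}+\sum_{j=j_0}^{j_1}2^{-n(h(j)-4)}(3/s_j)^m\Big).
\]
This is a sum of a fixed number of terms of the form $2^{n(\kappa+o(1))}$. By \eqref{eq:b}, the first has
\[
\kappa=\Phi(b)+1+\rho\log9+\rho j_0\le-9,
\]
and the others have
\[
\kappa=\Phi(b)-\Phi(j)+5+\rho\log27\le-4 .
\]
The sum tends to zero, which proves (a).

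\subsubsection{Converse}
We may assume $D_->0$. Put $\Delta=\sqrt{D_-}$, and let $a$ be the largest integer with $2^{-a}\ge2\Delta$. For $j\ge a$ we have $4^{-j-2}<D_-$, so
\[
\Phi(j)\ge\Phi(j+2)-2>\Psi^*+18 .
\]
Choose $a'\ge a$ with $2^{-a'}\le\sigma$, and let
\[
G=\{x:\imath_b(x)\le n(h(b)+1),\ \ \imath_j(x)\ge n(h(j)-1)\text{ for }a\le j\le a'\}.
\]
By \eqref{eq:smb}, $\P(X^n\in G)\to1$. The set $G$ is covered by at most $2^{n(h(b)+1)}$ $b$-cells. By Lemma~\ref{lem:cells}, $\mu(G\cap B(x,2^{-j}))\le2^{-n(h(j)-5)}$ for $a\le j\le a'$.

Cover $B(x,2\Delta)$ by the shells $j=a,\dots,a'-1$ and the ball $B(x,2^{-a'})$, to which we give the index $j=a'$. On the piece with index $j$, $2\sigma^2+|x-x'|^2\ge s_j^2/4$. Hence, in Theorem~\ref{thm:conv},
\[
\Gamma\le2^{n(h(b)+1)}(4s_b)^m\sum_{j=a}^{a'}2^{-n(h(j)-5)}(2/s_j)^m .
\]
Each term is $2^{n(\kappa+o(1))}$ with $\kappa=\Phi(b)-\Phi(j)+6+3\rho\le-3$. So $\Gamma\to0$, which proves (b).

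\subsection{Proof of Theorem~\ref{thm:main}}

Let $\Psi_0(D)=R(D)+\frac\rho2\log D$. For each $D$, $\Psi_\sigma(D)$ decreases to $\Psi_0(D)$ as $\sigma\downarrow0$.

(a) If $\rho>\ldim(\Xv)$, then $\inf_D\Psi_0(D)=-\infty$, so $\Psi^*_\sigma\to-\infty$ as $\sigma\to0$. Since $\Psi_\sigma(D)\ge\frac\rho2\log D$,
\[
D_+(\sigma)\le2^{2(\Psi^*_\sigma+20)/\rho}\to0 .
\]
If $|Z^m|\to0$ in probability, Theorem~\ref{thm:error}(a) applies for every $\sigma>0$. The decoder does not depend on $\sigma$, so its error tends to zero in probability.

(b) If $\rho<\ldim(\Xv)$, then $\Psi_0(D)\to\infty$ as $D\to0$. Choose $\Delta>0$ so that $\Psi_0(D)>R(1)+21$ for $D<\Delta^2$. For $\sigma\le1$ we have $\Psi^*_\sigma\le R(1)+1/2$, and hence $D_-(\sigma)\ge\Delta^2$. Theorem~\ref{thm:error}(b) gives the first claim. For the second, choose $n_1<n_2<\cdots$ so that, at level $1/k$ and for $n\ge n_k$, every decoder has $\P(|X^n-\Xh^n|<\Delta)\le1/k$. Set $\sigma_n=1/k$ for $n_k\le n<n_{k+1}$.

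(c) Fix $\epsilon>0$. By the proof of (a), the near-minimizers tend to zero uniformly as $\sigma\to0$. For small $\sigma$, every near-minimizer $D$ therefore satisfies
\[
\tfrac12\big(\rho-\ldim(\Xv)+\epsilon\big)\log D\le\Psi_\sigma(D)\le\Psi_\sigma(\sigma^2)+20\le\big(\rho-\udim(\Xv)-\epsilon\big)\log\sigma+21 .
\]
Since $\epsilon$ is arbitrary, this gives the bound on $D_+$. Under the final hypothesis, a near-minimizer $D=u\sigma^2$ satisfies
\[
20\ge\Psi_\sigma(u\sigma^2)-\Psi_\sigma(\sigma^2)=\frac\rho2\log(1+u)-\frac d2\log u+O(1).
\]
Because $0<d<\rho$, this confines $u$ to a compact subset of $(0,\infty)$ that does not depend on $\sigma$.

\subsection{Proof of Theorem~\ref{thm:gap}}

Let $e_0=0$, and for $k\ge1$ let $e_k=2^{k^2}$ and $p_k=1/\log(k+3)\le1/2$. Block $k$ of a binary expansion consists of the digits $e_{k-1}+1,\dots,e_k$. Write $k(j)$ for the block containing digit $j$.

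The parameter $\omega$ specifies, for each $k$, a list of $2^k$ binary strings of length $e_k-e_{k-1}$. A sample of $\Xv_\omega$ has independent blocks. With probability $p_k$, block $k$ is \emph{marked} and equals the entry of the $k$th list at a uniformly random index. Otherwise it consists of independent fair bits. Almost surely infinitely many digits are zero, so $[X_1]_b$ consists of the first $b$ digits.

\subsubsection{The dimensions}
Conditioning on the marks gives $b\ge H([X_1]_b)\ge\sum_{j\le b}(1-p_{k(j)})=b-o(b)$. Since the source is i.i.d., $\dim_R(\Xv_\omega)=\bar d_o(\Xv_\omega)=1$.

Fix $n$. Since $\sum_kp_k^n=\infty$, almost surely there are infinitely many $k$ for which block $k$ is marked in all of $X_1,\dots,X_n$. For such a $k$, the first $e_k$ digits of $X_i$ could be produced by $k-1$ unmarked blocks followed by a marked one. They therefore have probability at least
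\[
2^{-(k-1)}\,2^{-e_{k-1}}\,p_k2^{-k}=2^{-o(e_k)} .
\]
Thus $J_{n,a}=0$ almost surely for all $n$ and $a$, which proves (a).

\subsubsection{No common decoder}
Let all bits of $\omega$ be independent and fair, and consider the resulting mixture of the sources $\Xv_\omega$. It is a bounded stationary source. Let $S$ record the marks and indices used by $X_1,\dots,X_n$. Let $r_k$ count the samples whose block $k$ is marked and repeats the index of a marked block $k$ of an earlier sample. Given $S$, these blocks are copies, and all other blocks consist of independent fair bits. The conditional probability $q_b$ of the observed $[X^n]_b$ given $S$ thus satisfies
\[
-\log q_b=\sum_{j\le b}(n-r_{k(j)}).
\]
With probability tending to one, $r_k\le np_k+n^{2/3}$ for all $k$. For $k\le3\log n$, this follows from Chebyshev's inequality for the number of marks and a union bound. The probability that $r_k>0$ for some $k>3\log n$ is at most $n^2\sum_{k>3\log n}2^{-k}\le2/n$.

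Conditioning on $S$ shows that $\E[2^{-\imath_b(X^n)}/q_b]\le1$. As in \eqref{eq:all}, with probability tending to one, $\imath_b(X^n)\ge-\log q_b-b\sqrt n$ for all $b\ge1$. When both events occur,
\[
J_{n,a}\ge1-\sup_{b\ge a}\frac1b\sum_{j\le b}p_{k(j)}-n^{-1/3}-n^{-1/2}.
\]
Fix $t\in(\rho,1)$. Since $p_k\to0$, we have $\P(J_{n,a}>t)\to1$ for a large enough $a$. By Theorem~\ref{thm:noiseless}(b), there is a $\Delta>0$ such that $\P(|X^n-\Xh^n|<\Delta)\to0$ under the mixture, for every sequence of decoders. This probability is the average over $\omega$ of the corresponding probabilities for $\Xv_\omega$. By bounded convergence, those cannot all tend to one. This proves (b).

\section{Conclusions}\label{sec:conc}

Compressed sensing of a stationary source with Gaussian matrices has two thresholds. For ergodic sources, the lower RDD governs robust recovery, and a weighted form of CSP attains it universally. The multiscale dimension governs noiseless recovery with a known source distribution. The two agree for $\beta$-mixing sources whose local dimensions exist, and can otherwise be as far apart as $1$ and $0$.

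Like CSP, the decoder studied here is an exhaustive search, and we make no claim about efficient algorithms. It also remains to be seen whether the constant in Theorem~\ref{thm:error} can be removed to give the exact asymptotic error. Finally, the converses concern Gaussian matrices. The Appendix shows that matrices designed for the source require a different theory.

\appendices
\section{Matrices designed for the source}

We give an i.i.d.\ source with $\msdim(\Xv)=1$ for which one noiseless linear measurement determines $X^n$. The construction is in the spirit of Keleti's sets of full dimension that avoid a linear relation \cite{Kel}.

Call a digit position \emph{free} if it lies outside all the windows $[4^k-k,4^k+k]$, $k\ge1$. Choose free positions $\pi(k)<4^k$ so that every free position occurs infinitely often. In the binary expansion of $X_i\in[0,1]$, let the free digits $\xi_{i,j}$ be independent fair bits. In window $k$, let digit $4^k$ equal $\xi_{i,\pi(k)}$, and let the other digits be zero. Then $\imath_b(X^n)/n$ is the number of free positions up to $b$, which is $b-o(b)$. So all four dimensions in \eqref{eq:order} equal one.

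The number $2^{4^k}X_i$ is the sum of a multiple of $2^{k+1}$, the bit $\xi_{i,\pi(k)}$, and a remainder in $[0,2^{-k}]$. Put $Y=\sum_{i=1}^n2^{i-1}X_i$. For $k\ge n$,
\[
\lfloor2^{4^k}Y\rfloor\equiv\sum_{i=1}^n2^{i-1}\xi_{i,\pi(k)}\pmod{2^n}.
\]
Hence $Y$ determines every free digit of every $X_i$, and therefore determines $X^n$.

\end{document}
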